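\documentclass[hidelinks,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=.9truein]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Poisson Cohomology of Hilbert Schemes of Points}
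\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth complex surface with a holomorphic Poisson structure. We compute the Poisson cohomology of the Hilbert scheme $S^{[n]}$ in every degree, with coefficients in any Poisson line bundle induced from $S$. In particular, if $S$ is projective and its anticanonical curve is reduced, then the Poisson Betti numbers obey G\"ottsche's product formula. The computation comes from a decomposition of the Poisson complex along the Hilbert--Chow morphism, which holds for every Poisson surface. For reduced curves we deduce that the direct image of this complex is a shifted perverse sheaf, although the complex itself need not be constructible.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a \emph{Poisson surface}, that is, a connected smooth complex surface with a section $\sigma\in H^0(S,K_S^{-1})$. Write $D$ for the zero scheme of $\sigma$ and $U=S\setminus D$. By a theorem of Bottacin \cite{Bot}, $\sigma$ induces a Poisson structure $\sigma^{[n]}$ on the Hilbert scheme of points $S^{[n]}$. Its \emph{Poisson cohomology} $\HP^*(S^{[n]})$ is the hypercohomology of the complex $\cC(S^{[n]})$ of holomorphic polyvector fields with differential $[\sigma^{[n]},-]$. These groups control the deformations and quantizations of $S^{[n]}$. When $D$ is singular, they have to our knowledge been computed only in low degrees. We compute them in all degrees. We also allow coefficients in the line bundle $L_n$ on $S^{[n]}$ induced by a Poisson line bundle $L$ on $S$.

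\begin{thm}\label{thm:MainIntro}
Let $S$ be a Poisson surface and $L$ a Poisson line bundle on $S$.
\begin{enumerate}
\item (Theorem \ref{thm:Fock}) If $S$ is compact, then there is an isomorphism of bigraded vector spaces
\[
\bigoplus_{n\geq0}\HP^*(S^{[n]},L_n)\,t^n\cong\Sym\Big(\bigoplus_{k\geq1}\HP^*(S,L^{k}\otimes K_S^{1-k})[2-2k]\,t^k\Big),
\]
where $\Sym$ is graded commutative with respect to the cohomological degree.
\item (Theorem \ref{thm:Gottsche}) If $S$ is projective, $D$ is a reduced curve, and $h_j=\dim\HP^j(S)$, then
\[
\sum_{n,j}\dim\HP^j(S^{[n]})\,z^jt^n=\prod_{k\geq1}\prod_{j=0}^4\big(1-(-1)^jz^{2k-2+j}t^k\big)^{-(-1)^jh_j}.
\]
\item (Theorem \ref{thm:Perverse}) If $D$ is a reduced curve and $\hc:S^{[n]}\to S^{(n)}$ is the Hilbert--Chow morphism, then $R\hc_*\cC(S^{[n]})[2n]$ is a perverse sheaf.
\end{enumerate}
\end{thm}

Part (1) makes no assumption on $\sigma$, and compactness is used only to ensure that the groups on the right are finite dimensional. Part (2) extends in the same way to noncompact surfaces on which $D$ is reduced with quasi-homogeneous singularities. Among the new groups is $\HP^3$, where obstructions to deformations lie. We record two consequences.

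\begin{cor}\label{cor:Intro}
Let $S$ be a compact Poisson surface.
\begin{enumerate}
\item (Corollary \ref{cor:Degeneration}) For every $n$, the spectral sequence $E_1^{j,q}=H^q(S^{[n]},\bigwedge^jT)\Rightarrow\HP^{j+q}(S^{[n]})$ degenerates at $E_3$.
\item (Corollary \ref{cor:Unobstructed}) Suppose $S$ is rational and $D$ is a reduced curve whose components are linearly independent in $H^2(S,\QQ)$. Then $S^{[n]}$ has no odd Poisson cohomology. For $n\geq2$, its Poisson deformation space is smooth of dimension $12-K_S^2$.
\end{enumerate}
\end{cor}

We derive these results from a statement about complexes of sheaves. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$ of length $\ell=\ell(\lambda)$, let
\[
\nu_\lambda:S^\ell\to S^{(n)},\qquad(x_1,\dots,x_\ell)\mapsto\lambda_1x_1+\dots+\lambda_\ell x_\ell,
\]
and let $\fS_\lambda\subseteq\fS_\ell$ be the group permuting equal parts.

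\begin{thm}[Theorem \ref{thm:Decomposition}]\label{thm:DecompositionIntro}
For every Poisson surface $S$ and Poisson line bundle $L$,
\[
R\hc_*\cC(S^{[n]},L_n)\cong\bigoplus_{\lambda\vdash n}\Big(\nu_{\lambda*}\,\cC\big(S^{\ell(\lambda)},\boxtimes_i(L^{\lambda_i}\otimes K_S^{1-\lambda_i})\big)\Big)^{\fS_\lambda}[2\ell(\lambda)-2n].
\]
\end{thm}

The isomorphism is given by the correspondences $\Gamma_\lambda\subseteq S^\ell\times S^{[n]}$ with which de Cataldo and Migliorini decomposed the motive of $S^{[n]}$ \cite{dCM02}. The point is that $\Gamma_\lambda$ is coisotropic once the $i$th factor of $S^\ell$ is given the Poisson structure $\sigma/\lambda_i$, and that integration over a coisotropic correspondence commutes with the Koszul--Brylinski differential. This produces a map of complexes whose associated graded does not involve $\sigma$. Both observations have symplectic antecedents. Lagrangian correspondences between Hilbert schemes are central to Nakajima's work \cite{Nak}, and the current of a coisotropic submanifold of a real symplectic manifold is known to be primitive; see \cite{TY}.

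Two extreme cases of Theorem \ref{thm:DecompositionIntro} were known. If $\sigma$ vanishes nowhere and $L$ is trivial, then Poisson cohomology is singular cohomology, and we recover the theorems of G\"ottsche \cite{Got}, G\"ottsche--Soergel \cite{GS}, and de Cataldo--Migliorini \cite{dCM00}. If $\sigma$ and the connection on $L$ are zero, then the differential vanishes, and we recover Fu's computation of twisted Hodge groups \cite{Fu}. Fu used Hodge modules to prove a formula conjectured by Belmans, Fu, and Krug, who had established its analogue for Hochschild cohomology \cite{BFK}. The twists in Theorem \ref{thm:MainIntro}(1) first appear in those papers.

Between these extremes, earlier work concerns deformations. Hitchin studied deformations of $S^{[n]}$ produced by the Poisson structure \cite{Hit}, and Ran proved that Poisson deformations are unobstructed when $D$ is smooth \cite{Ran}. The closest result to ours is due to Matviichuk, Pym, and Schedler \cite{MPS}, who computed the Poisson cohomology in low degrees when $D$ is reduced with quasi-homogeneous singularities. They found that
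\begin{equation}\label{eq:MPS}
\HP^2(S^{[n]})\cong\HP^2(S)\oplus\textstyle\bigwedge^2H^1(U,\CC)\oplus\CC\qquad(n\geq2),
\end{equation}
which is the coefficient of $z^2$ in Theorem \ref{thm:MainIntro}(2). They also showed that all the $S^{[n]}$ are holonomic, in the sense of \cite{PS}, exactly when $D$ is at worst nodal. Otherwise some $S^{[n]}$ has infinitely many characteristic symplectic leaves near a point, and then $\cC(S^{[n]})$ has infinite dimensional stalk cohomology \cite[\S4.4]{MPS20}. So the Poisson complex is not constructible in general. Theorem \ref{thm:MainIntro}(3) shows that, for reduced curves, constructibility is restored on the symmetric product.

Section \ref{sec:background} fixes notation and recalls the results on correspondences that we use. Section \ref{sec:coisotropic} treats coisotropic correspondences, and Section \ref{sec:decomposition} proves the decomposition and the general formula. In Section \ref{sec:reduced} we specialize to reduced anticanonical curves. Section \ref{sec:further} contains the proof of Corollary \ref{cor:Intro} and the example of the projective plane.

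\section{Background}\label{sec:background}
We work with second countable complex manifolds and the analytic topology unless we say otherwise. Thus $S^{[n]}$ is the Douady space, which is the analytification of the Hilbert scheme when $S$ is quasi-projective.

\subsection{Poisson Cohomology}
Let $(X,\pi)$ be a holomorphic Poisson manifold of dimension $d$. The \emph{Koszul--Brylinski differential} \cite{Bry} is the operator $\delta=\iota_\pi\partial-\partial\iota_\pi$ on forms. It has square zero. We fix the sign of the Hamiltonian vector field $H_g$ of a function $g$ by the rule $\delta(g\alpha)=g\,\delta\alpha+\iota_{H_g}\alpha$.

A \emph{Poisson line bundle} is a line bundle $L$ with a flat Poisson connection. Concretely, each local trivialization $e$ is assigned a holomorphic vector field $v_e$ preserving $\pi$, in such a way that $v_{ge}=v_e+H_g/g$. These vector fields add under tensor products. The formula
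\begin{equation}\label{eq:delta}
\delta_L(\alpha\otimes e)=(\delta\alpha+\iota_{v_e}\alpha)\otimes e
\end{equation}
is independent of $e$, and $\delta_L^2=0$. We write $\cK(X,L)$ for the resulting complex, with $\Omega_X^p\otimes L$ in degree $-p$.

The canonical bundle is a Poisson line bundle, where $v_\mu$ is defined for a volume form $\mu$ by $\delta\mu=\iota_{v_\mu}\mu$. Under the isomorphisms $\bigwedge^jT_X\cong\Omega_X^{d-j}\otimes K_X^{-1}$, the complex
\begin{equation}\label{eq:CK}
\cC(X,L):=\cK(X,L\otimes K_X^{-1})[-d]
\end{equation}
is the Lichnerowicz complex $\bigwedge^\bullet T_X\otimes L$, up to signs of the differentials \cite{ELW}. Its hypercohomology is $\HP^*(X,L)$, and we omit $L$ when it is trivial. If $\pi$ is nondegenerate, the isomorphism $T_X\cong\Omega_X^1$ identifies $\cC(X)$ with the holomorphic de Rham complex.

Let $\cA_X^{p,q}$ be the sheaf of smooth $(p,q)$-forms and $\cB_X^{p,q}$ the sheaf of $(p,q)$-currents, i.e.\ forms with distribution coefficients. Formula \eqref{eq:delta} makes sense for both, and $\delta_L$ anticommutes with $\bar\partial$. Placing bidegree $(p,q)$ in degree $q-p$ and using the differential $\bar\partial+\delta_L$, we get two fine resolutions $\cA(X,L)$ and $\cB(X,L)$ of $\cK(X,L)$. All three complexes carry the finite increasing filtration by $p$.

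\subsection{Hilbert Schemes of Poisson Surfaces}
The reduced subschemes form a dense open subset of $S^{[n]}$ which is locally isomorphic to $S^n$. Bottacin's bivector $\sigma^{[n]}$ is the holomorphic extension of the product Poisson structure from this subset \cite{Bot,MPS}. If $\sigma$ is inverse to a symplectic form $\omega$, then $\sigma^{[n]}$ is inverse to Beauville's symplectic form $\omega^{[n]}$ \cite{Bea}. A holomorphic vector field $v$ on $S$ induces, through its local flow, a vector field $v^{[n]}$ on $S^{[n]}$.

Let $L$ be a Poisson line bundle on $S$. The bundle $L^{\boxtimes n}$ descends to a line bundle $L_{(n)}$ on $S^{(n)}$, and we put $L_n=\hc^*L_{(n)}$. The symmetric product is covered by the open sets $V^{(n)}$, where $V\subseteq S$ is a finite disjoint union of coordinate balls. A trivialization $e$ of $L$ on $V$ trivializes $L_{(n)}$ on $V^{(n)}$, so it gives a trivialization $e_n$ of $L_n$ on $V^{[n]}$. The assignment $v_{e_n}=(v_e)^{[n]}$ makes $L_n$ a Poisson line bundle, and $(K_S)_n\cong K_{S^{[n]}}$ as Poisson line bundles. Indeed, the underlying line bundles agree because $\hc$ is crepant, and all the required identities of vector fields can be checked on reduced subschemes.

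\subsection{Correspondences}
For a partition $\lambda$ of $n$ of length $\ell$, define the reduced subvariety
\[
\Gamma_\lambda=\{(x,\xi)\in S^\ell\times S^{[n]}:\nu_\lambda(x)=\hc(\xi)\}.
\]
It is proper over both factors. Let $B_k$ be the reduced punctual Hilbert scheme of length $k$ subschemes of $\CC^2$ supported at the origin. It is an irreducible projective variety of dimension $k-1$ \cite{Bri}, and it is rational since it has a cell decomposition \cite{ES87}. Over the locus of distinct points in $S^\ell$, the variety $\Gamma_\lambda$ is a locally trivial fibration with fiber $\prod_iB_{\lambda_i}$. This part is dense, so $\Gamma_\lambda$ is irreducible of dimension $n+\ell$ \cite[\S2]{dCM02}.

The next result is due to de Cataldo and Migliorini. The constant $m_\lambda=(-1)^{n-\ell}\prod_i\lambda_i$ in it comes from the intersection number that Ellingsrud and Str\o mme computed using nested Hilbert schemes \cite{ES98}. We recall the argument because we need to keep track of supports.

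\begin{prop}[{\cite[\S\S5--6]{dCM02}}]\label{prop:Cycles}
Let $S$ be projective. In the rational Chow groups of the relevant fiber products over $S^{(n)}$, we have
\[
{}^t\Gamma_\mu\circ\Gamma_\lambda=0\quad(\mu\neq\lambda),\qquad
{}^t\Gamma_\lambda\circ\Gamma_\lambda=m_\lambda\sum_{g\in\fS_\lambda}\mathrm{graph}(g),\qquad
\sum_{\lambda\vdash n}\frac{\Gamma_\lambda\circ{}^t\Gamma_\lambda}{m_\lambda|\fS_\lambda|}=\Delta_{S^{[n]}}.
\]
\end{prop}
\begin{proof}
The first class has dimension $\ell(\lambda)+\ell(\mu)$, and the fiber product supporting it has smaller dimension. The second has dimension $2\ell(\lambda)$. The top dimensional components of its fiber product are the graphs, and the coefficient is computed in \cite[\S5.1]{dCM02}.

The space $S^{[n]}\times_{S^{(n)}}S^{[n]}$ has dimension $2n$, with one component of that dimension for each partition of $n$. Its rational $2n$-cycles form an algebra under composition, with unit $\Delta_{S^{[n]}}$. By the first two identities, the terms of the last sum are nonzero orthogonal idempotents. Their number is the dimension of the algebra, so they form a basis and add up to the unit.
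\end{proof}

We will apply these identities to coherent cohomology by means of the following theorem of Chatzistamatiou and R\"ulling.

\begin{thm}[{\cite[\S\S1.3, 3.1, 3.2]{CR}}]\label{thm:CR}
Let $X_1,X_2$ be smooth quasi-projective varieties. A Chow class on $X_1\times X_2$ with supports proper over $X_2$ induces a map of algebraic Hodge cohomology groups
\[
\bigoplus_{p,q}H^q(X_1,\Omega^p_{X_1})\to\bigoplus_{p,q}H^q(X_2,\Omega^p_{X_2}).
\]
This action respects identities and composition of correspondences. If $\Gamma$ is irreducible and $\widetilde\Gamma$ is a resolution with projections $a$ to $X_1$ and $b$ to $X_2$, then $\Gamma$ acts by $b_*a^*$. Here $b_*$ is the transpose of $b^*$ under Grothendieck duality.
\end{thm}

\section{Coisotropic Correspondences}\label{sec:coisotropic}
In this section, we show that a coisotropic correspondence intertwines the operators appearing in \eqref{eq:delta}. We then check that $\Gamma_\lambda$ is such a correspondence.

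Let $(X_1,\pi_1)$ and $(X_2,\pi_2)$ be Poisson manifolds. Let $\Gamma\subseteq X_1\times X_2$ be a closed reduced analytic subvariety of pure dimension $m$ which is proper over $X_2$.

\begin{deff}
We call $\Gamma$ a \emph{coisotropic correspondence} if, along the smooth locus of $\Gamma$, the bivector $\pi_1-\pi_2$ maps to zero in the second exterior power of the normal bundle.
\end{deff}

This is the vanishing of a holomorphic section of a vector bundle, so it may be checked on a dense open subset. For a smooth form $\alpha$ on $X_1$, define a current $\Phi_\Gamma(\alpha)$ on $X_2$ by
\[
\langle\Phi_\Gamma(\alpha),\beta\rangle=\int_\Gamma\pr_1^*\alpha\wedge\pr_2^*\beta
\]
for compactly supported smooth forms $\beta$. Our convention is that $\langle T,\beta\rangle=\int T\wedge\beta$ when the current $T$ is smooth. The operator $\Phi_\Gamma$ has bidegree $(c,c)$, where $c=\dim X_2-m$.

\begin{lemma}\label{lem:Currents}
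The operator $\Phi_\Gamma$ has the following properties.
\begin{enumerate}
\item It commutes with $\partial$ and $\bar\partial$.
\item If $v_i$ is a holomorphic vector field on $X_i$ and $v_1+v_2$ is tangent to $\Gamma$, then $\Phi_\Gamma\,\iota_{v_1}=\iota_{v_2}\Phi_\Gamma$.
\item If $\Gamma$ is a coisotropic correspondence, then $\Phi_\Gamma\,\iota_{\pi_1}=\iota_{\pi_2}\Phi_\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The current of integration over $\Gamma$ is closed, so $\Phi_\Gamma$ commutes with the exterior derivative. Separating bidegrees gives (1).

For a current $T$ and a test form $\beta$ on $X_2$, we have
\begin{equation}\label{eq:Adjoint}
\langle\iota_{v_2}T,\beta\rangle=(-1)^{\deg T+1}\langle T,\iota_{v_2}\beta\rangle,\qquad
\langle\iota_{\pi_2}T,\beta\rangle=\langle T,\iota_{\pi_2}\beta\rangle.
\end{equation}
The first formula is the Leibniz rule applied to $T\wedge\beta$, which vanishes because its degree exceeds the real dimension of $X_2$. The second follows by writing $\pi_2$ locally as a sum of decomposable bivectors and applying the first twice.

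Fix a smooth point of $\Gamma$, and let $\gamma$ generate the top exterior power of the complexified real tangent space of $\Gamma$ at that point. We suppress $\pr_1^*$ and $\pr_2^*$ from the notation. In case (2), we have $(v_1+v_2)\wedge\gamma=0$. So if $\deg\alpha+\deg\beta=2m+1$, the form
\[
\iota_{v_1+v_2}(\alpha\wedge\beta)=\iota_{v_1}\alpha\wedge\beta+(-1)^{\deg\alpha}\alpha\wedge\iota_{v_2}\beta
\]
restricts to zero on $\Gamma$. In case (3), the bivector $\pi_1-\pi_2$ is a sum of decomposable terms, each with a factor tangent to $\Gamma$. Hence $(\pi_1-\pi_2)\wedge\gamma=0$. So if $\deg\alpha+\deg\beta=2m+2$, the form
\[
\iota_{\pi_1-\pi_2}(\alpha\wedge\beta)=\iota_{\pi_1}\alpha\wedge\beta-\alpha\wedge\iota_{\pi_2}\beta
\]
restricts to zero on $\Gamma$. Integrate these two forms over $\Gamma$ and compare with \eqref{eq:Adjoint} for $T=\Phi_\Gamma(\alpha)$. Since $\deg T\equiv\deg\alpha\pmod2$, we obtain (2) and (3).
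\end{proof}

To apply the lemma to $\Gamma_\lambda$, we begin with partitions having one part.

\begin{lemma}\label{lem:OnePart}
Let $S=\CC^2$ and $\omega=dx\wedge dy$. Then $\pr_2^*\omega^{[k]}=k\,\pr_1^*\omega$ on the smooth locus of $\Gamma_{(k)}$.
\end{lemma}
\begin{proof}
Translation identifies $\Gamma_{(k)}$ with $\CC^2\times B_k$. A projective resolution $\widetilde B_k$ of $B_k$ is rational, so it has no nonzero holomorphic $1$-forms or $2$-forms. The pullback of $\omega^{[k]}$ to $\CC^2\times\widetilde B_k$ is therefore $h\,dx\wedge dy$ for some function $h$. The vector fields $\partial_x,\partial_y$ on the first factor map to $\partial_x^{[k]},\partial_y^{[k]}$, so $h$ is the pullback of $\omega^{[k]}(\partial_x^{[k]},\partial_y^{[k]})$. This function on $(\CC^2)^{[k]}$ equals $k$ at every reduced subscheme, and hence everywhere.
\end{proof}

Write $\sigma_i$ for the copy of $\sigma$ on the $i$th factor of $S^\ell$, and use the same notation for vector fields. We give $S^\ell$ the Poisson structure
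\[
\sigma_\lambda=\frac{\sigma_1}{\lambda_1}+\dots+\frac{\sigma_\ell}{\lambda_\ell},
\]
and we denote the resulting Poisson manifold by $S^\lambda$.

\begin{prop}\label{prop:Coisotropic}
The variety $\Gamma_\lambda\subseteq S^\lambda\times S^{[n]}$ is a coisotropic correspondence. Moreover, if $v$ is a holomorphic vector field on an open set $V\subseteq S$, then $\sum_iv_i+v^{[n]}$ is tangent to $\Gamma_\lambda$ over $V^{(n)}$.
\end{prop}
\begin{proof}
The second statement holds because the local flow of $v$ preserves the condition defining $\Gamma_\lambda$. The first is trivial if $\sigma=0$, so assume that $U$ is dense and let $\omega$ be the symplectic form on $U$. It suffices to work near a general point $(x,\xi)\in\Gamma_\lambda$, where the $x_i$ are distinct points of $U$. There $\sigma_\lambda-\sigma^{[n]}$ is inverse to the symplectic form $\sum_i\lambda_i\omega_i-\omega^{[n]}$.

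Choose disjoint Darboux charts $V_i$ around the $x_i$. Near $(x,\xi)$, our symplectic manifold is the product of the $V_i\times V_i^{[\lambda_i]}$, and $\Gamma_\lambda$ is the product of the $\Gamma_{(\lambda_i)}$. By Lemma \ref{lem:OnePart}, $\Gamma_\lambda$ is isotropic. Its dimension $n+\ell$ is half that of the ambient space, so it is Lagrangian and in particular coisotropic.
\end{proof}

\section{Decomposition of the Poisson Complex}\label{sec:decomposition}
In this section, we prove Theorem \ref{thm:DecompositionIntro} and Theorem \ref{thm:MainIntro}(1). There are two steps. We first construct a filtered map of complexes, and we then show that it is a quasi-isomorphism on each graded piece.

\subsection{The Map of Complexes}
Let $L$ be a Poisson line bundle on $S$, and put
\[
L^\lambda=\nu_\lambda^*L_{(n)}=L^{\lambda_1}\boxtimes\dots\boxtimes L^{\lambda_\ell}.
\]
A trivialization $e$ of $L$ on $V$ gives a trivialization $e^\lambda=\boxtimes_ie^{\lambda_i}$ on $V^\ell$, to which we assign the vector field $\sum_i(v_e)_i$. Replacing $e$ by $ge$ multiplies $e^\lambda$ by $G=\prod_ig(x_i)^{\lambda_i}$. The Hamiltonian vector field of $G$ for $\sigma_\lambda$ is $G\sum_i(H_g/g)_i$. Thus $L^\lambda$ is a Poisson line bundle on $S^\lambda$.

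\begin{lemma}\label{lem:Rescale}
Let $S^\ell$ carry the product Poisson structure $\sum_i\sigma_i$. There is a filtered $\fS_\lambda$-equivariant isomorphism $\cK(S^\lambda,L^\lambda)\cong\cK(S^\ell,\boxtimes_iL^{\lambda_i})$.
\end{lemma}
\begin{proof}
Let $\delta_i$ be the Koszul--Brylinski differential of $\sigma_i$. In the trivialization $e^\lambda$, the differential on the right is $\sum_i(\delta_i+\lambda_i\iota_{(v_e)_i})$. The differential on the left is obtained by dividing the $i$th summand by $\lambda_i$. The isomorphism multiplies forms of multidegree $(p_1,\dots,p_\ell)$ by $\prod_i\lambda_i^{-p_i}$.
\end{proof}

\begin{lemma}\label{lem:ChainMap}
The formula $\alpha\otimes e^\lambda\mapsto\Phi_{\Gamma_\lambda}(\alpha)\otimes e_n$ defines a map of complexes of sheaves on $S^{(n)}$,
\[
\Phi_\lambda:\nu_{\lambda*}\cA(S^\lambda,L^\lambda)\to\hc_*\cB(S^{[n]},L_n).
\]
It is homogeneous of bidegree $(n-\ell,n-\ell)$.
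\end{lemma}
\begin{proof}
Since $\Gamma_\lambda$ lies in the fiber product over $S^{(n)}$, the operator $\Phi_{\Gamma_\lambda}$ is defined over each open subset of $S^{(n)}$ and is $\OO_{S^{(n)}}$-linear. Both $e^\lambda$ and $e_n$ come from the same trivialization of $L_{(n)}$, so the formula is independent of $e$. The bidegree is as stated because $\dim\Gamma_\lambda=n+\ell$. In particular, the total degree $q-p$ is preserved.

In these trivializations, each of the two differentials has the form $\bar\partial+\iota_\pi\partial-\partial\iota_\pi+\iota_v$. The pair $(\pi,v)$ is $(\sigma_\lambda,\sum_i(v_e)_i)$ on the source and $(\sigma^{[n]},(v_e)^{[n]})$ on the target. By Proposition \ref{prop:Coisotropic} and Lemma \ref{lem:Currents}, $\Phi_{\Gamma_\lambda}$ intertwines them term by term.
\end{proof}

\subsection{The Graded Pieces}
On the graded pieces of the filtration by $p$, only $\bar\partial$ survives. As $\nu_\lambda$ is finite, $\nu_{\lambda*}\cA_{S^\ell}^{p,\bullet}$ is a resolution of $\nu_{\lambda*}\Omega_{S^\ell}^p$. So for $c=n-\ell$, the operator $\Phi_{\Gamma_\lambda}$ induces maps of coherent sheaves
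\[
\phi_\lambda^p:\nu_{\lambda*}\Omega_{S^\ell}^{p-c}\to R^c\hc_*\Omega_{S^{[n]}}^p.
\]
Fu determined the direct images of $\Omega^p_{S^{[n]}}$ using Hodge modules \cite{Fu}. We need to know that these particular maps give the decomposition.

\begin{prop}[{cf.\ \cite{Fu}}]\label{prop:Graded}
For all $p,c\geq0$, the maps $\phi_\lambda^p$ induce an isomorphism
\[
\bigoplus_{\ell(\lambda)=n-c}\big(\nu_{\lambda*}\Omega_{S^{n-c}}^{p-c}\big)^{\fS_\lambda}\to R^c\hc_*\Omega_{S^{[n]}}^p.
\]
\end{prop}
\begin{proof}
The statement does not involve $\sigma$ or $L$, and over $V^{(n)}$ it depends only on the complex manifold $V$. A finite disjoint union of balls embeds in $\PP^2$, so we may assume that $S$ is projective.

We first prove the algebraic version. Let $\widetilde\Gamma_\lambda$ be a projective resolution of $\Gamma_\lambda$, with projections $a$ to $S^\ell$ and $b$ to $S^{[n]}$. The operator $b_*a^*$ gives a map of algebraic coherent sheaves
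\[
\psi_\lambda^p:\nu_{\lambda*}\Omega_{S^\ell}^{p-c}\to R^c\hc_*\Omega_{S^{[n]}}^p.
\]
Restrict the identities of Proposition \ref{prop:Cycles} over an affine open set $W\subseteq S^{(n)}$. All supports remain proper over both factors, so Theorem \ref{thm:CR} applies. It shows that the $\Gamma_\lambda$ induce an isomorphism
\[
\bigoplus_{\lambda\vdash n}\bigoplus_{p,q}H^q(\nu_\lambda^{-1}W,\Omega^p)^{\fS_\lambda}\to\bigoplus_{p,q}H^q(\hc^{-1}W,\Omega^p),
\]
whose inverse has components ${}^t\Gamma_\lambda/(m_\lambda|\fS_\lambda|)$. Since $\nu_\lambda^{-1}W$ is affine, only $q=0$ occurs on the left. Comparing bidegrees proves the proposition with $\psi_\lambda^p$ in place of $\phi_\lambda^p$.

By GAGA, it remains to see that $\phi_\lambda^p$ is a nonzero multiple of the analytification of $\psi_\lambda^p$. Choose an ample line bundle $A$ on $S^{(n)}$ such that $\nu_{\lambda*}\Omega^{p-c}\otimes A$ is globally generated and the sheaves $R^q\hc_*\Omega^p\otimes A$ have no higher cohomology. Then
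\[
H^0(S^{(n)},R^c\hc_*\Omega^p\otimes A)=H^c(S^{[n]},\Omega^p\otimes\hc^*A)=H^{2n-c}(S^{[n]},\Omega^{2n-p}\otimes\hc^*A^{-1})^\vee.
\]
For a global section $\alpha$ of $\nu_{\lambda*}\Omega^{p-c}\otimes A$, the class $\phi_\lambda^p(\alpha)$ is by definition the functional
\[
\beta\mapsto\int_{\widetilde\Gamma_\lambda}a^*\alpha\wedge b^*\beta.
\]
Since $b_*$ is the transpose of $b^*$, the class $\psi_\lambda^p(\alpha)$ is the same functional with the integral replaced by the algebraic trace. Integration and the algebraic trace differ by a nonzero constant on each of $\widetilde\Gamma_\lambda$ and $S^{[n]}$. The sections $\alpha$ generate, so the two sheaf maps differ by a nonzero constant.
\end{proof}

\begin{thm}\label{thm:Decomposition}
For every Poisson surface $S$ and Poisson line bundle $L$, the map
\[
\sum_\lambda\Phi_\lambda:\bigoplus_{\lambda\vdash n}\big(\nu_{\lambda*}\cA(S^\lambda,L^\lambda)\big)^{\fS_\lambda}\to\hc_*\cB(S^{[n]},L_n)
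\]
is a filtered quasi-isomorphism, where the filtration on the summand indexed by $\lambda$ is shifted by $n-\ell(\lambda)$. Consequently,
\[
R\hc_*\cC(S^{[n]},L_n)\cong\bigoplus_{\lambda\vdash n}\Big(\nu_{\lambda*}\,\cC\big(S^{\ell(\lambda)},\boxtimes_i(L^{\lambda_i}\otimes K_S^{1-\lambda_i})\big)\Big)^{\fS_\lambda}[2\ell(\lambda)-2n].
\]
\end{thm}
\begin{proof}
This is a filtered map of complexes by Lemma \ref{lem:ChainMap}. Taking $\fS_\lambda$-invariants is exact. So on the cohomology sheaves of the graded pieces, we get the isomorphisms of Proposition \ref{prop:Graded} tensored with $L_{(n)}$. The filtrations are finite, and the first statement follows.

The target computes $R\hc_*\cK(S^{[n]},L_n)$ because $\cB(S^{[n]},L_n)$ is a fine resolution. Now replace $L$ by $L\otimes K_S^{-1}$ and apply Lemma \ref{lem:Rescale} and \eqref{eq:CK}. Here we use $(K_S)_n\cong K_{S^{[n]}}$ and $K_S^{\boxtimes\ell}\cong K_{S^\ell}$. The latter isomorphism is $\fS_\ell$-equivariant since $S$ has even dimension.
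\end{proof}

\subsection{Global Cohomology}
Taking hypercohomology gives the general formula.

\begin{thm}\label{thm:Fock}
Suppose $\HP^*(S,L^k\otimes K_S^{1-k})$ is finite dimensional for all $k\geq1$, as it is when $S$ is compact. Then
\[
\bigoplus_{n\geq0}\HP^*(S^{[n]},L_n)\,t^n\cong\Sym\Big(\bigoplus_{k\geq1}\HP^*(S,L^{k}\otimes K_S^{1-k})[2-2k]\,t^k\Big).
\]
\end{thm}
\begin{proof}
Put $E_k=\HP^*(S,L^k\otimes K_S^{1-k})$. Up to a shift, $E_k$ is the cohomology of the global sections of $\cA(S,L^k\otimes K_S^{-k})$. These form a complex of nuclear Fr\'echet spaces, whose differentials have closed images because the cohomology is finite dimensional. The corresponding complex for $S^\ell$ is the completed tensor product of those for the factors. The topological K\"unneth formula \cite[Chapter IX, \S5]{Dem} therefore gives
\[
\HP^*\big(S^\ell,\boxtimes_i(L^{\lambda_i}\otimes K_S^{1-\lambda_i})\big)\cong E_{\lambda_1}\otimes\dots\otimes E_{\lambda_\ell}.
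\]
This isomorphism is induced by the exterior product of forms. Since $p+q\equiv q-p\pmod2$, the group $\fS_\lambda$ permutes the factors with the Koszul sign rule for the cohomological degree. If $\lambda$ has $a_k$ parts equal to $k$, then $2\ell-2n=\sum_ka_k(2-2k)$. So the summand indexed by $\lambda$ in Theorem \ref{thm:Decomposition} has hypercohomology $\bigotimes_k\Sym^{a_k}(E_k[2-2k])$. Summing over all partitions gives the result.
\end{proof}

\section{Reduced Anticanonical Curves}\label{sec:reduced}
Throughout this section, $\sigma\neq0$ and $D$ is reduced, possibly empty. Let $u:U\to S$ be the inclusion. By Theorem \ref{thm:Decomposition}, the study of $\cC(S^{[n]})$ comes down to that of the complexes $\cC(S,K_S^{1-k})$ for $k\geq1$. The case $k=1$ is treated by Pym and Schedler \cite[\S4.4]{PS}, following Goto, by comparison with logarithmic forms. We carry out that comparison for all $k$.

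\subsection{Perversity}
Let $f$ be a local equation of $D$. The sheaf $\Omega^1_S(\log D)$ consists of the forms $\alpha/f$ with $\alpha$ holomorphic and $df\wedge\alpha$ divisible by $f$. It is locally free, and it is dual to the sheaf of vector fields tangent to $D$ \cite{Sai}. Consider the following subcomplexes of the meromorphic de Rham complex, in degrees $0,1,2$:
\begin{align*}
P_k&=\big[\OO_S((k-1)D)\to\Omega_S^1(kD)\to\Omega_S^2((k+1)D)\big],\\
Q_k&=\big[\OO_S((k-1)D)\to\Omega_S^1(\log D)((k-1)D)\to\Omega_S^2(kD)\big].
\end{align*}

\begin{lemma}\label{lem:PoleOrder}
For $k\geq1$, there is a termwise $\OO_S$-linear isomorphism $\cC(S,K_S^{1-k})\cong P_k$. The quotient $P_k/Q_k$ has an $\OO_S$-linear differential. Its only cohomology is a sheaf $\cT_k$ in degree two, which is locally isomorphic to $\OO_S/(f,f_x,f_y)$.
\end{lemma}
\begin{proof}
The symplectic form $\omega$ on $U$ satisfies $\delta\omega=0$. Hence $\sigma^{k-1}$ trivializes $K_S^{1-k}$ on $U$ as a Poisson line bundle, and $\cC(S,K_S^{1-k})|_U$ is the de Rham complex. The form $\omega$ has a simple pole along $D$, so this identification extends to isomorphisms
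\[
\textstyle\bigwedge^jT_S\otimes K_S^{1-k}\cong\Omega_S^j((k-1+j)D).
\]
They respect the differentials because they do so on the dense open set $U$.

The quotient $P_k/Q_k$ lives in degrees one and two. Its differential sends the class of $\alpha/f^k$ to the class of $-k\,df\wedge\alpha/f^{k+1}$. This map is $\OO_S$-linear, is injective by the description of $\Omega_S^1(\log D)$, and has the stated cokernel.
\end{proof}

\begin{thm}\label{thm:Perverse}
If $D$ is reduced, then $R\hc_*\cC(S^{[n]})[2n]$ is a perverse sheaf on $S^{(n)}$.
\end{thm}
\begin{proof}
A complex $F$ of $\OO$-modules and differential operators induces a complex $F\otimes_\OO\cD$ of right $\cD$-modules, and $(F\otimes_\OO\cD)\otimes^L_\cD\OO\cong F$. We claim that $P_k\otimes\cD_S$ has a single cohomology module $M_k$, which is holonomic and lies in degree two.

Filter the $j$th term of $Q_k\otimes\cD_S$ by the order filtration shifted by $j$. Locally, the associated graded is the Koszul complex on the symbols of a basis of the vector fields tangent to $D$. The common zeros of these two symbols in $T^*S$ lie in the union of the zero section, the conormal bundle of the smooth locus of $D$, and the cotangent fibers at the singular points of $D$. This set has dimension two, so the symbols form a regular sequence. Thus the cohomology of $Q_k\otimes\cD_S$ is holonomic and concentrated in degree two. By Lemma \ref{lem:PoleOrder}, $(P_k/Q_k)\otimes\cD_S\cong\cT_k\otimes\cD_S[-2]$. This has the same property, since $\cT_k$ is supported at isolated points. The claim follows.

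The complex of $\cD$-modules induced by $\cC(S^\ell,\boxtimes_iK_S^{1-\lambda_i})$ is the external product of the $P_{\lambda_i}\otimes\cD_S$. External products are exact and preserve holonomicity, so it is quasi-isomorphic to the holonomic module $\boxtimes_iM_{\lambda_i}$ placed in degree $2\ell$. By Kashiwara's theorem \cite[Theorem 4.6.6]{HTT}, $\cC(S^\ell,\boxtimes_iK_S^{1-\lambda_i})[2\ell]$ is perverse. Finite direct images and direct summands of perverse sheaves are perverse, so Theorem \ref{thm:Decomposition} finishes the proof.
\end{proof}

\subsection{Quasi-homogeneous Singularities}
We now assume that near each of its points, $D$ is defined in suitable coordinates by a polynomial which is homogeneous for some positive integer weights. This is automatic when $S$ is projective and $D$ is reduced; see \cite[\S1.3]{MPS}.

\begin{lemma}\label{lem:Acyclic}
The complex $Q_{m+1}/Q_m$ is acyclic for $m\geq1$.
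\end{lemma}
\begin{proof}
We work at a point of $D$, in coordinates $x,y$ of weights $a,b$ in which $f$ is homogeneous of degree $N$. Put
\[
\theta=ax\partial_x+by\partial_y,\qquad\zeta=f_y\partial_x-f_x\partial_y,\qquad s=N-a-b.
\]
Then $\theta f=Nf$, $\zeta f=0$, and $[\theta,\zeta]=s\zeta$. Since $\theta\wedge\zeta=-Nf\,\partial_x\wedge\partial_y$, Saito's criterion \cite{Sai} shows that $\theta,\zeta$ form a basis of the vector fields tangent to $D$. Let $M$ be the stalk of $f^{-m}\OO_S/f^{1-m}\OO_S$. In the dual basis, the stalk of $Q_{m+1}/Q_m$ is
\[
M\to M\oplus M\to M,\qquad g\mapsto(\theta g,\zeta g),\qquad(g_1,g_2)\mapsto(\theta-s)g_2-\zeta g_1.
\]
Up to a shift, this is the cone of the map given by $\zeta$ from the complex $\theta:M\to M$ to the complex $\theta-s:M\to M$.

Let $R=\CC[x,y]/(f)$, graded by weight. Dividing the coefficients of a convergent series by nonzero integers preserves convergence. So the kernel and cokernel of $\theta$ on $M$ are both $f^{-m}R_{mN}$, and those of $\theta-s$ are both $f^{-m}R_{mN+s}$. It remains to show that
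\[
\zeta:R_{mN}\to R_{mN+s}
\]
is bijective.

Let $R'$ be the graded ring of regular functions on the punctured affine curve $\{f=0\}\setminus\{0\}$. On this smooth curve, $\theta$ and $\zeta$ are nowhere vanishing tangent vector fields. Hence $\zeta=w\theta$ for a unit $w\in R'$ of degree $s$. On $R'_{mN}$, the operator $\zeta$ is thus multiplication by $mNw$, which is a bijection onto $R'_{mN+s}$. Finally, $R'/R$ is the first local cohomology of $R$ at the origin. By graded local duality it vanishes in degrees greater than $s$, because the canonical module of $R$ is $R(s)$. Both $mN$ and $mN+s$ exceed $s$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:Surface}
For all $k\geq1$, we have $\cC(S,K_S^{1-k})\cong Ru_*\CC_U\oplus\cT_k[-2]$.
\end{prop}
\begin{proof}
For a locally quasi-homogeneous free divisor, restriction to the complement is a quasi-isomorphism $\Omega^\bullet_S(\log D)\to Ru_*\CC_U$ \cite{CNM}. The source is $Q_1$. By Lemma \ref{lem:Acyclic}, the restriction $Q_k\to Ru_*\CC_U$ is then a quasi-isomorphism for every $k\geq1$. It factors through $P_k$, so the triangle $Q_k\to P_k\to\cT_k[-2]$ of Lemma \ref{lem:PoleOrder} splits.
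\end{proof}

The length of $\cT_k$ is the total Tjurina number $\tau$ of $D$, which does not depend on $k$. When $\tau$ is finite, define integers $p_\tau(m)$ by $\sum_mp_\tau(m)t^m=\prod_{k\geq1}(1-t^k)^{-\tau}$.

\begin{thm}\label{thm:Gottsche}
Suppose that $D$ is reduced with finitely many singular points, all quasi-homogeneous, and that $H^*(U,\CC)$ is finite dimensional. These conditions hold whenever $S$ is projective and $D$ is reduced. Then $h_j=\dim\HP^j(S)$ equals $b_j(U)$ for $j\neq2$ and $b_2(U)+\tau$ for $j=2$, and
\[
\sum_{n,j}\dim\HP^j(S^{[n]})\,z^jt^n=\prod_{k\geq1}\prod_{j=0}^4\big(1-(-1)^jz^{2k-2+j}t^k\big)^{-(-1)^jh_j}.
\]
Moreover,
\[
\HP^j(S^{[n]})\cong\bigoplus_{m=0}^nH^{j-2m}(U^{[n-m]},\CC)^{\oplus p_\tau(m)}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:Surface}, $\HP^*(S,K_S^{1-k})\cong H^*(U,\CC)\oplus\CC^\tau[-2]$ for all $k\geq1$. Theorem \ref{thm:Fock} now gives
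\[
\bigoplus_n\HP^*(S^{[n]})\,t^n\cong\Sym\Big(\bigoplus_{k\geq1}H^*(U,\CC)[2-2k]\,t^k\Big)\otimes\Sym\Big(\bigoplus_{k\geq1}\CC^\tau[-2k]\,t^k\Big).
\]
Taking dimensions gives the product formula. The first factor is $\bigoplus_nH^*(U^{[n]},\CC)\,t^n$, by Theorem \ref{thm:Fock} applied to the symplectic surface $U$. In the second factor, the coefficient of $t^m$ has dimension $p_\tau(m)$ and lies in degree $2m$. This proves the last statement.
\end{proof}

For $j=2$ and $n\geq2$, the product formula gives the dimension $h_2+\binom{h_1}{2}+1$, in agreement with \eqref{eq:MPS}.

\section{Further Consequences}\label{sec:further}
In this section, $S$ is compact. We first consider the spectral sequence from polyvector fields to Poisson cohomology. It has $2n+1$ columns, but at most two of its differentials are nonzero.

\begin{cor}\label{cor:Degeneration}
For every Poisson structure on $S$ and every Poisson line bundle $L$, the spectral sequence
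\[
\textstyle E_1^{j,q}=H^q(S^{[n]},\bigwedge^jT\otimes L_n)\Rightarrow\HP^{j+q}(S^{[n]},L_n)
\]
degenerates at $E_3$.
\end{cor}
\begin{proof}
The quasi-isomorphism of Theorem \ref{thm:Decomposition} is filtered. So is the K\"unneth quasi-isomorphism, by the K\"unneth formula for coherent cohomology on compact manifolds. From $E_1$ on, our spectral sequence is therefore, up to shifts, a sum of direct summands of tensor products of the spectral sequences for $\HP^*(S,L^k\otimes K_S^{1-k})$. Each of these has three columns, so $d_r=0$ for $r\geq3$. By the Leibniz rule, the same holds for their tensor products.
\end{proof}

Next we turn to deformations. For a compact Poisson manifold $X$, the first order Poisson deformations are given by the second hypercohomology of the subcomplex $\bigwedge^{\geq1}T_X$ of $\cC(X)$, and the obstructions lie in the third \cite{Kim}. If $H^q(X,\OO_X)=0$ for $q>0$, these groups are $\HP^2(X)$ and $\HP^3(X)$. For smooth $D$, the unobstructedness in the next statement is due to Ran \cite{Ran}.

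\begin{cor}\label{cor:Unobstructed}
Let $S$ be rational, and let $D$ be a reduced curve whose components are linearly independent in $H^2(S,\QQ)$. Then $\HP^j(S^{[n]})=0$ for all odd $j$. For $n\geq2$, the Poisson deformations of $S^{[n]}$ are unobstructed and their tangent space has dimension $12-K_S^2$.
\end{cor}
\begin{proof}
Since $b_1(S)=0$, the group $H^1(U,\QQ)$ is the space of linear relations among the components of $D$. Hence $b_1(U)=0$. The curve $D$ is nonempty, and it is connected because $H^1(S,K_S)=0$. So $b_4(U)=0$ and $b_3(U)=\dim H^1(S,D;\QQ)=0$. Thus $h_1=h_3=h_4=0$, and only even powers of $z$ occur in Theorem \ref{thm:Gottsche}.

The variety $S^{[n]}$ is rational, so its structure sheaf has no higher cohomology. The obstruction space is therefore $\HP^3(S^{[n]})=0$, and the tangent space has dimension $h_2+1$ for $n\geq2$. By Riemann--Roch and Noether's formula,
\[
1+h_2=\chi(\OO_S)-\chi(T_S)+\chi(K_S^{-1})=c_2(S)=12-K_S^2.\qedhere
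\]
\end{proof}

\begin{example}
Let $S=\PP^2$, and let $D$ be a reduced cubic with $r$ irreducible components. Arguing as in the last proof, we find $h_0=1$, $h_1=r-1$, $h_3=h_4=0$, and $h_0-h_1+h_2=3$. Therefore
\[
\sum_{n,j}\dim\HP^j\big((\PP^2)^{[n]}\big)\,z^jt^n=\prod_{k\geq1}\frac{(1+z^{2k-1}t^k)^{r-1}}{(1-z^{2k-2}t^k)(1-z^{2k}t^k)^{r+1}}.
\]
For an irreducible cubic, the coefficients of $t^2$ and $t^3$ are $1+3z^2+5z^4$ and $1+3z^2+8z^4+10z^6$. In particular, smooth, nodal, and cuspidal cubics give the same Poisson Betti numbers for every $n$. This is so even though, in the cuspidal case, the Poisson complex fails to be constructible for some $n$.
\end{example}

\end{document}
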